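# Anticanonical divisors on Fano varieties with symmetries

Claude

*Autonomous unpublished manuscript*

### A fixed point principle

**Abstract.** We show that effective non-vanishing for a projective klt pair can be checked on the fixed locus of any connected solvable group acting on the underlying variety. As an application we prove, in every dimension, that a Gorenstein canonical Fano variety has an anticanonical Calabi–Yau divisor with canonical singularities as soon as it carries a vector field whose zero locus has dimension at most three. This covers all actions of tori, and of reductive groups, of complexity at most three.

## 1. Introduction

Every Gorenstein toric Fano variety contains Calabi–Yau hypersurfaces with canonical singularities. This is the starting point of Batyrev's mirror construction [Bat94]. It rests on the fact that ample Cartier divisors on toric varieties have no base points.

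Much of the toric theory survives for smaller tori. In [Süß14] the anticanonical sections, Cox rings and toric degenerations of Fano threefolds with a 2-torus action are obtained from divisorial polytopes. Base point freeness does not survive: it fails in complexity one, even for smooth varieties [AI20].

For an arbitrary Fano variety, the existence of a good anticanonical divisor is known as the general elephant problem. It was solved for smooth threefolds by Shokurov [Sho79], for Gorenstein canonical threefolds by Reid [Rei83], and for Gorenstein canonical fourfolds by Kawamata [Kaw00]. Already on a smooth fourfold all anticanonical divisors may be singular [HV11]. There are further results for fivefolds [HS20], for small coindex [Amb99, Liu26] and for weighted complete intersections [PST17].

Ambro [Amb99] and Kawamata [Kaw00] reduced the problem to *effective non-vanishing*. This asks whether $H^0(X,L)\neq0$ for a projective klt pair $(X,\Delta)$ and a nef Cartier divisor $L$ such that $L-K_X-\Delta$ is nef and big.

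The aim of this paper is to replace the dimension of $X$ in both problems by the dimension of a fixed locus. We work over $\mathbb C$. Throughout, $G$ denotes a connected solvable linear algebraic group, and the fixed locus $X^G$ carries its reduced structure. We write $\operatorname{lct}|H|$ for the log canonical threshold of the base ideal of $|H|$, which is $\infty$ if there are no base points.

**Theorem 1.1.** *Let $X$ be a Fano variety of dimension $n\ge2$ with Gorenstein canonical singularities and a $G$-action. Write $-K_X\sim rH$, where $H$ is Cartier and $r$ is a positive integer. In each of the following cases $|H|$ is non-empty and the stated bound holds.*

| Case | Assumption | Bound |
|---|---|---|
| (a) | $\dim X^G\le2$ | $\operatorname{lct}\lvert H\rvert\ge r+1$ |
| (b) | $\mathcal O_{X^G}(H)$ is globally generated | $\operatorname{lct}\lvert H\rvert\ge r+1$ |
| (c) | $\dim X^G=3$ | $\operatorname{lct}\lvert H\rvert> r$ |

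*In all three cases the following hold.*

1. *A general member $D\in|-K_X|$ is a variety with canonical singularities and $K_D\sim0$.*
2. *For $j\le\min(r,n-1)$, the intersection of $j$ general members of $|H|$ is a variety of codimension $j$ with Gorenstein canonical singularities.*

*If $X$ is smooth, then in cases (a) and (b) the divisor $D$ is even terminal.*

Recall that the *complexity* of an action of a connected reductive group is the codimension of a general orbit of a Borel subgroup.

**Corollary 1.2.** *A Gorenstein canonical Fano variety has an anticanonical divisor with canonical singularities if it admits either an action of a connected reductive group of complexity at most three, or a vector field whose zero locus has dimension at most three.*

These results come from the following fixed point principle. Note that the group is not required to preserve the boundary.

**Theorem 1.3.** *Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta$ nef, and let $G$ act on $X$. Then there are a normal subvariety $F\subset X^G$ and a klt pair $(F,\Delta_F)$ with*
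$$K_F+\Delta_F\sim_{\mathbb Q}(K_X+\Delta)|_F,$$
*such that the restriction $H^0(X,L)\to H^0(F,L)$ is surjective for every Cartier divisor $L$ with $L-K_X-\Delta$ ample.*

**Corollary 1.4.** *Let $(X,\Delta)$ be a projective klt pair, and let $L$ be a nef Cartier divisor with $L-K_X-\Delta$ nef and big. Suppose that $G$ acts on $X$, and put $d=\dim X^G$. Then $H^0(X,mL)=0$ for at most $d$ positive integers $m$. If $d\le2$, then $H^0(X,L)\ne0$.*

The passage from non-vanishing to good divisors is due to Ambro and Kawamata. The use of invariant non-klt loci goes back to Nadel's work on Kähler–Einstein metrics [Nad90]. The new step is an induction which produces a smaller invariant log canonical center as long as the group acts non-trivially. We do not settle either problem for varieties without continuous symmetries, where Theorem 1.3 gives no information.

The paper is organized as follows. Section 2 constructs invariant log canonical centers. In Section 3 we prove Theorem 1.3 and Corollary 1.4. Section 4 treats base ideals on Fano varieties, and Section 5 completes the proof of Theorem 1.1. The appendix contains the non-vanishing statement for threefolds needed in case (c).

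## 2. Invariant log canonical centers

### Known results

Boundaries are effective $\mathbb Q$-divisors. A klt pair has rational singularities. We use Kawamata–Viehweg vanishing, adjunction for plt pairs and equivariant resolution of singularities freely. We also need the following three results.

**Theorem 2.1** ([Fuj11, Theorem 2.2], [FG12, Theorem 4.1]). *Let $W$ be a minimal lc center of a projective lc pair $(X,B)$.*

1. *$W$ is normal, and there is a klt pair $(W,B_W)$ with $K_W+B_W\sim_{\mathbb Q}(K_X+B)|_W$.*
2. *If $L$ is Cartier and $L-K_X-B$ is ample, then $H^0(X,L)\to H^0(W,L)$ is surjective.*

**Theorem 2.2** ([Kaw00, Theorem 3.1]). *Effective non-vanishing holds for projective klt pairs of dimension at most two.*

**Theorem 2.3** ([Hir84], see also [FMSS95]). *On a projective variety with a $G$-action, every effective cycle is rationally equivalent to an effective $G$-invariant cycle.*

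### Invariant boundaries

The following observation is standard. We include the proof, since it drives the induction.

**Lemma 2.4.** *Let $(X,\Delta_0)$ be a projective pair with $K_X+\Delta_0$ nef. Suppose that $G$ acts non-trivially on $X$ and preserves $\Delta_0$. Then $(X,\Delta_0)$ is not klt.*

*Proof.* The group $G$ is generated by subgroups isomorphic to $\mathbb G_a$ or $\mathbb G_m$. Hence we may assume that it is one of these two groups. Take an equivariant log resolution $\pi:Y\to X$ and write
$$K_Y+\sum a_iE_i=\pi^*(K_X+\Delta_0),\qquad E=\sum E_i .$$
The divisor $E$ is invariant.

Choose a smooth locally closed hypersurface $S\subset Y\setminus E$ transversal to the orbits. After shrinking $S$, the action map extends to a dominant, generically finite morphism $g:S\times\mathbb P^1\to Y$ with $g^{-1}(E)\subset S\times\{0,\infty\}$. Let $C$ be the push-forward of a general fiber $\{s\}\times\mathbb P^1$. The ramification formula and its logarithmic version give
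$$K_Y\cdot C\le-2,\qquad (K_Y+E)\cdot C\le0 .$$
Moreover, $E_i\cdot C\ge0$ for all $i$.

Suppose that all $a_i<1$. Then $(K_Y+\sum a_iE_i)\cdot C<0$. This follows from the first inequality if $E\cdot C=0$, and from the second otherwise. It contradicts the nefness of $K_X+\Delta_0$. ∎

On a toric variety the toric boundary is an invariant anticanonical divisor which is log canonical. In complexity one such a divisor need not exist.

**Example 2.5** (Fano threefold 2.24). Consider the threefold
$$X=\{x_0y_0^2+x_1y_1^2+x_2y_2^2=0\}\subset\mathbb P^2\times\mathbb P^2$$
from [Süß14]. The character lattice of its 2-torus is $\mathbb Z^3/\mathbb Z(1,1,1)$. The variable $y_i$ has weight $e_i$, and $x_i$ has weight $-2e_i$. The sections of $-K_X=\mathcal O(2,1)$ have weights $-2e_i-2e_j+e_k$ for the natural linearization. By parity, none of these weights is zero.

Let $D$ be cut out by a section of weight $\chi$. The valuation defined by a one-parameter subgroup $\xi$ has log discrepancy $-\langle\chi,\xi\rangle$ with respect to $(X,D)$. Hence no invariant member of $|-K_X|$ is log canonical.

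We therefore ask only for the lc centers to be invariant.

**Proposition 2.6.** *Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta$ nef, and let $G$ act non-trivially on $X$. Then there is a boundary $B\sim_{\mathbb Q}\Delta$ such that $(X,B)$ is lc but not klt, and all its lc centers are $G$-invariant.*

*Proof.* Choose $m\ge2$ such that $m\Delta$ is integral and $m(K_X+\Delta)$ is Cartier. By Theorem 2.3 there is an invariant effective Weil divisor $m\Delta_0\sim m\Delta$. The space
$$V=H^0(X,\mathcal O_X(m\Delta_0))\subset\mathbb C(X)$$
is then $G$-invariant. For $0\neq f\in V$ put $\Delta_f=\Delta_0+\frac1m\operatorname{div}f$. Each $K_X+\Delta_f$ is $\mathbb Q$-Cartier, and $\Delta$ is one of the $\Delta_f$.

Take an equivariant log resolution $\pi:Y\to X$ of $(X,\Delta_0)$ which resolves the rational map defined by $V$. Write $K_Y+\Phi_0=\pi^*(K_X+\Delta_0)$. Separating the fixed and the moving part, we obtain
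$$\pi^*(K_X+\Delta_f)=K_Y+\Phi_0+\tfrac1m\operatorname{div}_Yf=K_Y+\Phi+\tfrac1mM_f .$$
Here $\Phi$ is independent of $f$, and the divisors $M_f$ form a base point free linear system, possibly the trivial one. Both $\Phi$ and $\Phi_0$ are supported on the union of the exceptional divisors and the strict transform of $\Delta_0$. This union is an snc divisor with $G$-invariant components.

Taking $\Delta_f=\Delta$ shows that all coefficients of $\Phi$ are less than $1$. By Lemma 2.4, some coefficient of $\Phi_0$ is at least $1$. Hence there is a rational $t\in(0,1]$ such that the largest coefficient of
$$\Phi_t=(1-t)\Phi+t\Phi_0$$
equals $1$.

Put $B=(1-t)\Delta_f+t\Delta_0$ for a general $f$. Its crepant pull-back is $\Phi_t+\frac{1-t}{m}M_f$. By Bertini's theorem this divisor has snc support, and $M_f$ appears with coefficient less than $1$. Thus $(X,B)$ is lc and not klt. Its lc centers are the images of the strata of the coefficient-one part of $\Phi_t$. They are invariant because $G$ is connected. ∎

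## 3. Sections and fixed points

*Proof of Theorem 1.3.* We use induction on $\dim X$. If $G$ acts trivially, we take $(F,\Delta_F)=(X,\Delta)$.

Otherwise, choose $B$ as in Proposition 2.6, and let $W\subsetneq X$ be a minimal lc center of $(X,B)$. By Theorem 2.1 there is a klt pair $(W,B_W)$ with
$$K_W+B_W\sim_{\mathbb Q}(K_X+\Delta)|_W .$$
In particular $K_W+B_W$ is nef. The same theorem shows that $H^0(X,L)\to H^0(W,L)$ is surjective whenever $L-K_X-\Delta$ is ample. In that case $L|_W-K_W-B_W$ is ample as well.

The group $G$ acts on $W$. The boundary $B_W$ need not be invariant, but the induction hypothesis does not ask for this. It gives a subvariety $F\subset W^G\subset X^G$, which has the required properties. ∎

*Proof of Corollary 1.4.* By the base point free theorem there is a morphism $\varphi:X\to X'$ with connected fibers onto a normal projective variety, such that $L\sim\varphi^*L'$ for an ample Cartier divisor $L'$. Since $G$ is connected, the action descends to $X'$. The fiber over a fixed point of $X'$ contains a fixed point, by Borel's fixed point theorem. Hence $\dim (X')^G\le d$.

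By Kodaira's lemma we can write $L-K_X-\Delta\sim_{\mathbb Q}A+E$, with $A$ ample, $E\ge 0$ and $(X,\Delta+E)$ klt. For a small rational $\varepsilon>0$ the divisor $A-\varepsilon L$ is still ample. Adding a general effective representative of it to $\Delta+E$, we get a klt pair $(X,\Delta_1)$ with
$$K_X+\Delta_1\sim_{\mathbb Q}(1-\varepsilon)\varphi^*L'.$$
In this situation the canonical bundle formula [Amb05, Theorem 0.2] provides a klt pair $(X',\Delta')$ with $K_{X'}+\Delta'\sim_{\mathbb Q}(1-\varepsilon)L'$.

Apply Theorem 1.3 to $(X',\Delta')$. We obtain $F$ with $\dim F\le d$ and
$$h^0(X,mL)=h^0(X',mL')\ge h^0(F,mL')=\chi(F,mL')\qquad\text{for all } m\ge1 .$$
The last equality is Kawamata–Viehweg vanishing. The right hand side is a non-zero polynomial in $m$ of degree at most $d$, which gives the first claim. The second follows from Theorem 2.2 applied to $F$. ∎

**Remark 3.1.** The proof shows that effective non-vanishing in dimension at most $d$ implies it for all $G$-varieties with $\dim X^G\le d$. The converse holds too, as one sees from $Y\times\mathbb P^k$ with the torus acting on the second factor.

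## 4. Base ideals on Fano varieties

From now on $X$, $H$ and $r$ are as in Theorem 1.1.

**Lemma 4.1.** *Let $W\subset X$ be a normal $G$-invariant subvariety. Suppose that there is a klt pair $(W,B_W)$ with $K_W+B_W\sim_{\mathbb Q}aH|_W$. Assume $a<1$ in cases (a) and (b), and $a\le0$ in case (c). Then $H^0(W,H)\neq0$.*

*Proof.* If $a<0$, we add to $B_W$ a general effective representative of $-aH|_W$. Hence we may assume that $0\le a<1$, with $a=0$ in case (c).

Theorem 1.3 gives a klt pair $(F,\Delta_F)$ with $F\subset X^G$ and $K_F+\Delta_F\sim_{\mathbb Q}aH|_F$, together with a surjection $H^0(W,H)\to H^0(F,H)$. The target is non-zero. This follows from Theorem 2.2 in case (a), from the assumption in case (b), and from Proposition A.1 in case (c). ∎

**Proposition 4.2.** *The system $|H|$ is non-empty and satisfies the bounds of Theorem 1.1.*

*Proof.* Lemma 4.1 with $W=X$ and $a=-r$ shows that $|H|\neq\emptyset$. Since $G$ is connected and linear, it preserves the class of $H$. Hence the base ideal $\mathfrak b$ is invariant.

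Suppose that the rational number $c=\operatorname{lct}|H|$ violates the bound. Choose general members $H_1,\dots,H_k\in|H|$ with $k>c$, and put $B=\frac ck\sum H_i$. Then $(X,B)$ is lc but not klt. On an equivariant log resolution of $(X,\mathfrak b)$, the moving parts of the $H_i$ have coefficient less than $1$. Hence every lc center of $(X,B)$ is invariant and lies in the base locus.

Let $W$ be a minimal one. We have $K_X+B\sim_{\mathbb Q}(c-r)H$, so $H-K_X-B$ is ample. By Theorem 2.1 the restriction $H^0(X,H)\to H^0(W,H)$ is surjective. It is also the zero map, since $W$ lies in the base locus. Therefore $H^0(W,H)=0$. On the other hand, Theorem 2.1 shows that Lemma 4.1 applies to $W$ with $a=c-r$. This is a contradiction. ∎

**Example 4.3.** The bound $r+1$ is attained already in complexity one. The surface
$$X=\{z^2=y^3+x_0^5x_1\}\subset\mathbb P(1,1,2,3)$$
is a del Pezzo surface with an $E_8$-singularity. It carries the $\mathbb C^*$-action with weights $(1,-5,0,0)$ on $(x_0,x_1,y,z)$. The system $|-K_X|$ is spanned by $x_0$ and $x_1$, and its base ideal is the maximal ideal of a smooth point. Hence $\operatorname{lct}|-K_X|=2$. Products with toric Fano manifolds give examples in every dimension.

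## 5. Proof of the main theorem

*Proof of Theorem 1.1.* The bounds were obtained in Proposition 4.2.

*The intersections.* Fix a rational $c$ with $r<c<\operatorname{lct}|H|$, so that $(X,\mathfrak b^c)$ is klt. Let $X_1\in|H|$ be general. On a log resolution of $(X,\mathfrak b)$, its pull-back is the fixed divisor plus a smooth moving divisor. Hence $(X,X_1,\mathfrak b^{c-1})$ is plt.

It follows that $X_1$ is reduced and normal. Being ample, it is connected, hence irreducible. By adjunction $(X_1,(\mathfrak b\mathcal O_{X_1})^{c-1})$ is klt. Since $X_1$ is also Gorenstein, it is canonical. We repeat the argument with the restricted linear system. The exponent drops by one in each step, so we may do this $\min(r,n-1)$ times. This proves (2).

Each of the assumptions (a)–(c) remains valid if we replace $H$ by $-K_X$ and $r$ by $1$. Hence (1) follows from (2) and adjunction.

*Terminal singularities.* Let $X$ be smooth, take $H=-K_X$, and assume (a) or (b). Then $\operatorname{lct}|H|\ge2$, and in particular $|H|$ has no fixed components. Choose a log resolution $\pi:Y\to X$ of $\mathfrak b$ which is an isomorphism outside the base locus. For a general $D\in|H|$ write
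$$K_Y=\pi^*K_X+\sum(A_i-1)E_i,\qquad \pi^*D=M+\sum b_iE_i .$$
Here $M$ is smooth, $b_i\ge1$ and $A_i\ge2b_i$. By adjunction,
$$K_M=\pi^*K_D+\sum(A_i-1-b_i)E_i|_M .$$
A coefficient in this sum is positive unless $A_i=2$ and $b_i=1$. It remains to show that in this case no component of $E_i\cap M$ is exceptional over $D$.

Since $X$ is smooth and $A_i=2$, the center $Z=\pi(E_i)$ has codimension two, and $E_i$ is the divisor obtained by blowing up its generic point. At this point $\mathfrak b$ has order one, so it contains a regular parameter $x$. If $\mathfrak b$ were not the maximal ideal $(x,y)$, it would lie in $(x,y^2)$. Its threshold would then be at most $3/2$. Hence $\mathfrak b$ is the maximal ideal there, and $M$ has degree one on a general fiber of $E_i\to Z$.

Now $E_i\cap M$ is a general member of a base point free system on $E_i$. So it is either irreducible or a union of general fibers of a morphism to a curve. In both cases each of its components meets a general fiber of $E_i\to Z$. Each component therefore dominates $Z$, which is a divisor in $D$. ∎

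*Proof of Corollary 1.2.* The case of dimension one is trivial. For a reductive group, we take $G$ to be a Borel subgroup. By Vinberg's theorem [Vin86], the codimension of a general $G$-orbit in any $G$-invariant subvariety is at most the complexity of $X$. Applying this to the components of $X^G$ gives $\dim X^G\le3$.

For a vector field $\xi$, we take $G$ to be the smallest algebraic subgroup of the linear algebraic group $\operatorname{Aut}(X)$ whose Lie algebra contains $\xi$. It is connected and commutative, and $X^G$ is contained in the zero locus of $\xi$. In both cases Theorem 1.1 applies. ∎

## Appendix A. Non-vanishing for Calabi–Yau pairs of dimension three

The proof of the following statement combines standard arguments. We give it for completeness.

**Proposition A.1.** *Let $(F,\Delta)$ be a projective klt pair with $\dim F\le3$ and $K_F+\Delta\sim_{\mathbb Q}0$. Then $H^0(F,L)\neq0$ for every ample Cartier divisor $L$.*

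*Proof.* By Theorem 2.2 we may assume that $\dim F=3$. We distinguish three cases.

*Case 1: $h^1(\mathcal O_F)>0$.* Since $F$ has rational singularities, there is a non-constant Albanese morphism $\alpha:F\to A$. The components of a general non-empty fiber are klt Calabi–Yau pairs of dimension at most two. Hence $\mathcal F=\alpha_*\mathcal O_F(L)$ is non-zero by Theorem 2.2.

The absolute and relative Kawamata–Viehweg theorems give $H^i(A,\mathcal F\otimes P)=0$ for all $i>0$ and all $P\in\operatorname{Pic}^0(A)$. So $h^0(\mathcal F\otimes P)=\chi(\mathcal F)$ does not depend on $P$. If this number were zero, the Fourier–Mukai transform of $\mathcal F$ would vanish. This is impossible, because the transform is an equivalence [Muk81]. Hence $h^0(F,L)>0$.

*Case 2: $h^3(\mathcal O_F)>0$.* By Serre duality $K_F$ is linearly equivalent to an effective divisor. Hence $\Delta=0$ and $K_F\sim0$, and $F$ has canonical singularities. By [Kaw00, Proposition 4.1], on a projective canonical threefold with $K_F$ nef, every Cartier divisor $L$ with $L-K_F$ nef and big has a non-zero section.

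*Case 3: $h^1(\mathcal O_F)=h^3(\mathcal O_F)=0$.* Then $\chi(\mathcal O_F)\ge1$. Put $p(t)=\chi(F,tL)$. By Riemann–Roch, the coefficient of $t^2$ in $p$ is $-K_F\cdot L^2/4=\Delta\cdot L^2/4$. Hence
$$p(1)+p(-1)=\tfrac12\,\Delta\cdot L^2+2\chi(\mathcal O_F)\ge2 .$$
The vanishing theorem gives $p(1)=h^0(F,L)$ and $p(-1)=-h^3(F,-L)\le0$. Therefore $h^0(F,L)\ge2$. ∎
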